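\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\nb}{\overline{\nabla}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The weighted K\"ahler-Ricci flow]{Perelman's estimates and limits of the weighted K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

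\begin{abstract}
We study the K\"ahler-Ricci flow on a Fano manifold, weighted by an arbitrary positive smooth function on the moment polytope of a torus action. We prove uniform bounds for the Ricci potential, the scalar curvature and the diameter, as well as non-collapsing and the partial $C^0$-estimate. As a consequence, the flow subconverges in the Gromov-Hausdorff sense to a weighted soliton on a $\mathbb{Q}$-Fano variety. If the torus is maximal and a soliton with the given weight exists, the flow converges exponentially. After a definite time, the constants in the uniform bounds depend on the initial metric only through its $H$-functional.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

The theory of the K\"ahler-Ricci flow on Fano manifolds rests on Perelman's bounds for the Ricci potential, the scalar curvature and the diameter (cf. \cite{SeT}). They led to the convergence of the flow in the presence of a K\"ahler-Ricci soliton \cite{TZ1,TZ2}. They also led to the partial $C^0$-estimate and to the solution of the Hamilton-Tian conjecture, according to which the flow always subconverges to a soliton with mild singularities \cite{TiZh,CW,Bam,WZ}.

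K\"ahler-Ricci solitons belong to a much larger family of canonical metrics, introduced by Mabuchi \cite{Ma} and by Berman and Witt Nystr\"om \cite{BWN}. Let $X$ be a Fano manifold of dimension $n$ with an effective holomorphic action of a compact torus $\bT$ of rank $r$. Each $\bT$-invariant K\"ahler metric $\omega\in 2\pi c_1(X)$ has a canonical moment map $m_\omega:X\to\mathbb{R}^r$, whose image is a fixed polytope $P$. Given a smooth function $v>0$ on $P$, one calls $\omega$ a \emph{$v$-soliton} if
$$\ric(\omega)=\omega+\ddbar\log v(m_\omega).$$
For an affine function $\ell$, the weights $e^\ell$, $\ell$ and $\ell^{-n-2}$ correspond respectively to K\"ahler-Ricci solitons, Mabuchi solitons, and Sasaki-Einstein metrics on the circle bundle of $K_X$ (cf. \cite{HL,AJL,Li}). The $v$-solitons are the fixed points of the \emph{weighted K\"ahler-Ricci flow}
\begin{equation}\label{flow}
\left\{
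\begin{array}{l}
\displaystyle \frac{\partial\omega}{\partial t}=-\ric(\omega)+\omega+\ddbar\log v(m_\omega),\\[8pt]
\omega(0)=\omega_0,
\end{array}\right.
\end{equation}
where $\omega_0\in 2\pi c_1(X)$ is $\bT$-invariant.

The existence of $v$-solitons is well understood by variational and algebraic methods \cite{BWN,HL,BLXZ}. Much less is known on the metric side. Han and Li \cite[Remark 1.8]{HL} raised the possibility of extending the metric techniques, including the partial $C^0$-estimate, to general weights, and noted that there are difficulties beyond the case of K\"ahler-Ricci solitons. For the flow, we formulate the problem as follows.

\begin{problem}\label{prob}
Do Perelman's estimates and the partial $C^0$-estimate hold along (\ref{flow}) for every weight $v$? Does the flow subconverge to a weighted soliton on a $\mathbb{Q}$-Fano variety?
\end{problem}

If $\log v$ is affine, then (\ref{flow}) is the usual flow modified by automorphisms. In general it differs from the Ricci flow, modulo diffeomorphisms and scaling, by the $J$-anti-invariant part of the Hessian of $\log v(m_\omega)$. This tensor need not decay, so it causes a loss in Perelman's entropy \cite{Pe} that can accumulate in time. Moreover, the Bochner formula acquires a term with the wrong sign unless $v$ is log-concave, and the Sasaki-Einstein weight is log-convex. Perelman's argument and the later proof in \cite{JST} both need an entropy bound that is uniform in time.

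In this paper we answer both questions of Problem \ref{prob} affirmatively, with no condition on $v$ and no stability condition on $X$.

\subsection{The scalar curvature and diameter estimates}

Let $V=\int_X\omega^n$. We normalize $v$ by $\int_Xv(m_\omega)\omega^n=V$, a condition that does not depend on $\omega$. We fix $\Lambda$ such that
\begin{equation}\label{Lambda}
\sup_{p\in P}|p|+\|\log v\|_{C^2(P)}\le\Lambda .
\end{equation}
The \emph{weighted Ricci potential} $u$ of $\omega$ is defined by
$$\ddbar u=-\ric(\omega)+\omega+\ddbar\log v(m_\omega),\qquad \int_Xe^{-u}v(m_\omega)\omega^n=V,$$
and the weighted version of the $H$-functional (cf. \cite{He}) is
$$H(\omega)=-\frac1V\int_Xue^{-u}v(m_\omega)\omega^n\ \ge 0.$$

\begin{theorem}\label{main1}
The flow (\ref{flow}) exists for all $t\ge0$. If $H(\omega_0)\le A$, then there are $T_0,C<\infty$, depending only on $n,\Lambda,A$, such that the following hold for $\omega(t)$ whenever $t\ge T_0$.
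\begin{enumerate}
\item $|u|+|\nabla u|+|\Delta u|+|R|\le C$, where $R$ is the scalar curvature.
\item $\vol(B(x,\rho))\ge C^{-1}\rho^{2n}$ for all $x\in X$ and $\rho\in(0,1]$.
\item $\mathrm{Diam}(X,\omega(t))\le C$.
\end{enumerate}
\end{theorem}

The same bounds then hold for all $t\geq 0$ with a constant depending on $\omega_0$ and $v$. For $v=1$, Theorem \ref{main1} gives a version of Perelman's estimates that requires no bound on the curvature or the Sobolev constant of $\omega_0$.

\subsection{The partial $C^0$-estimate and the potential estimate}

Let $B_k(\omega)=\sum_j|\sigma_j|^2$, where $\{\sigma_j\}$ is an orthonormal basis of $H^0(X,-kK_X)$ for the Hermitian metric of curvature $k\omega$ and the measure $\omega^n/V$.

\begin{theorem}\label{main2}
In the setting of Theorem \ref{main1}, there are $k\in\mathbb{N}$ and $b>0$, depending only on $n,\Lambda,A$, such that $B_k(\omega(t))\ge b$ on $X$ for all $t\ge T_0$.
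\end{theorem}

Applied to stationary solutions, Theorems \ref{main1} and \ref{main2} give estimates for all $v$-solitons in terms of $n$ and $\Lambda$ alone. Both theorems are deduced from the following estimate.

\begin{theorem}\label{main3}
Suppose $H(\omega_0)\le A$. There are $s,t_1,C>0$, depending only on $n,\Lambda,A$, and a $\bT$-invariant K\"ahler metric $\omega_*\in2\pi c_1(X)$ with $\ric(\omega_*)\ge s\omega_*$, such that
$$\omega(t)=\omega_*+\ddbar w_t,\qquad |w_t|\le C,\qquad t\in[t_1,t_1+4].$$
\end{theorem}

Since $H$ decreases along the flow, Theorem \ref{main3} can be restarted at any time with the same constants. This is why no loss accumulates. The metric $\omega_*$ changes at each restart, so the complex structure may jump in the limit.

The metric $\omega_*$ lies on Aubin's continuity path starting from $\omega_0$. Its potential relative to $\omega_0$ is not uniformly bounded. We use Berndtsson's positivity theorem to show that this potential has exponential tails, and then show that the flow absorbs these tails in a definite time. Auxiliary metrics of positive Ricci curvature were combined with the work of Liu and Sz\'ekelyhidi \cite{LS} by Zhang \cite{Zh} and by Wang and Zhu \cite{WZ}. In those papers Perelman's estimates are an input, whereas here they are a conclusion.

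\section{Applications}

\subsection{Limits of the flow}

A $\mathbb{Q}$-Fano variety is a normal projective variety with log terminal singularities and ample $\mathbb{Q}$-Cartier anticanonical divisor. The next theorem is a weighted form of the Hamilton-Tian conjecture.

\begin{theorem}\label{app1}
Let $\omega(t)$ solve (\ref{flow}) and let $t_j\to\infty$. After passing to a subsequence, there are a $\mathbb{Q}$-Fano variety $Z$ with a $\bT$-action and a K\"ahler metric $\omega_\infty$ on $Z_{\reg}$ with the following properties.
\begin{enumerate}
\item $Z$ is the limit of $X$ under $\bT$-equivariant embeddings into a fixed projective space, and $\omega(t_j)\to\omega_\infty$ smoothly on compact subsets of $Z_{\reg}$. The metric $\omega_\infty$ extends to a current in $2\pi c_1(Z)$ with bounded local potentials.
\item There is a bounded $\bT$-invariant function $u_\infty$ on $Z_\reg$, whose $(1,0)$-gradient extends to a holomorphic vector field on $Z$, such that
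$$\ric(\omega_\infty)=\omega_\infty+\ddbar\log\big(v(m_{\omega_\infty})e^{-u_\infty}\big).$$
\item $(X,\omega(t_j))$ converges in the Gromov-Hausdorff sense to the metric completion of $(Z_{\reg},\omega_\infty)$.
\end{enumerate}
\end{theorem}

Thus $\omega_\infty$ generates a self-similar solution of (\ref{flow}), and it is smooth outside a subvariety of complex codimension at least two. We do not prove that the completion in (3) is homeomorphic to $Z$, or that the limit is unique; see Section \ref{further}.

\subsection{Convergence to weighted solitons}

When a $v$-soliton exists, we obtain the analogue of the theorem of Perelman and Tian-Zhu.

\begin{theorem}\label{app2}
Suppose that $\bT$ is a maximal compact torus of $\mathrm{Aut}(X)$ and that $X$ admits a $v$-soliton. Then every solution of (\ref{flow}) converges to a $v$-soliton, exponentially fast in $C^\infty$.
\end{theorem}

In particular, (\ref{flow}) finds the Mabuchi solitons and the Sasaki-Einstein metrics mentioned above, starting from any invariant metric.

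Section \ref{back} contains the evolution equations and the results that we quote. In Section \ref{deriv} we derive derivative bounds from a bound on the potential. Theorem \ref{main3} is proved in Section \ref{pot}, and Theorems \ref{main1} and \ref{main2} in Section \ref{noncol}. The two applications are proved in Sections \ref{lim} and \ref{conv}.

\section{Background on weighted Monge-Amp\`ere flows}\label{back}

\subsection{Notations and conventions}

Let $\cH$ be the space of smooth positively curved metrics on $-K_X$, in additive notation, and let $\cH^\bT$ be the subspace of invariant ones. For $\phi\in\cH$, the expression $e^{-\phi}$ is a volume form, and we put
$$\omega_\phi=\ddbar\phi=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j,\quad \MA(\phi)=\frac{\omega_\phi^n}{V},\quad \nu_\phi=\frac{e^{-\phi}}{\int_Xe^{-\phi}}.$$
We use $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $|\nabla f|^2=g^{i\bar j}f_if_{\bar j}$.

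Let $\xi_1,\dots,\xi_r$ be holomorphic vector fields whose imaginary parts form a basis of the Lie algebra of $\bT$. For $\phi\in\cH^\bT$, the moment map $m=m(\phi)$ is defined by $L_{\xi_a}e^{-\phi}=-m_ae^{-\phi}$. Thus
$$m_a=\xi_a\phi-\partial_i\xi_a^i,\qquad \nabla^{1,0}m_a=\xi_a,\qquad \int_Xm_a\,d\nu_\phi=0.$$
The measure $m_*\MA(\phi)$ on $P$ is independent of $\phi$ (cf. \cite{BWN}). The matrix $h_{ab}=\xi_am_b=\langle\xi_a,\xi_b\rangle$ is real and symmetric, and we denote its trace by $h$.

Put $G=\log v$ and $\Gamma=G(m)$, and write $G_a,G_{ab}$ for the derivatives of $G$ evaluated at $m$. With $\mu_\phi=e^\Gamma\MA(\phi)$ we have $u=\log(\mu_\phi/\nu_\phi)$ and $H=-\int_Xu\,d\nu_\phi$. The flow (\ref{flow}) is equivalent to
\begin{equation}\label{maflow}
\frac{\partial\phi}{\partial t}=F:=\log\frac{\MA(\phi)}{e^{-\phi}}+\Gamma .
\end{equation}
This is a scalar parabolic equation, so it has a unique invariant solution for a short time. Adding $ce^t$ to a solution gives another solution. Since $u=F+\log\int_Xe^{-\phi}$ and $\int_Xe^Fe^{-\phi}=1$, we have $|u|\le2\sup|F|$.

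We use the following comparison principle. Suppose that $\Psi_t\in\cH$ satisfies
\begin{equation}\label{sub}
\frac{\partial\Psi}{\partial t}\le\log\frac{\MA(\Psi)}{e^{-\Psi}}-\Lambda
\end{equation}
and that $\Psi\le\phi$ initially. Then $\Psi\le\phi$ at later times, because $e^{-2t}(\phi-\Psi)$ cannot attain a negative minimum at a later time. The same holds with the inequalities reversed and $-\Lambda$ replaced by $\Lambda$. In particular, if $|\log(\MA(\hat\phi)/e^{-\hat\phi})|\le K$, then comparison with $\hat\phi\pm(ce^t-K-\Lambda)$ shows that
\begin{equation}\label{growth}
e^{-t}\Big(\sup_X\big(\pm(\phi_t-\hat\phi)\big)+K+\Lambda\Big)\quad\text{is non-increasing in }t.
\end{equation}

\subsection{Evolution equations and the $H$-functional}

On invariant functions, the operator $\Delta_v=\Delta+G_a\xi_a$ is real and symmetric with respect to $\mu_\phi$. We set $\Box=\partial_t-\Delta_v$.

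\begin{lemma}\label{evol}
Along (\ref{maflow}) we have $\Box F=F$, $\Box m_a=m_a$ and
\begin{equation}\label{Ft}
\Box\,\partial_tF=\partial_tF-|\nabla\nb F|^2+G_{ab}\,\xi_aF\,\xi_bF.
\end{equation}
If $f$ is real and invariant and $\Box f=f$, then
\begin{equation}\label{boch}
\Box|\nabla f|^2=|\nabla f|^2-|\nabla\nabla f|^2-|\nabla\nb f|^2+G_{ab}\,\xi_af\,\xi_bf.
\end{equation}
For any fixed $\tilde\phi\in\cH^\bT$,
\begin{equation}\label{boxphi}
\big|\Box(\phi-\tilde\phi)-F-\tr_\omega\omega_{\tilde\phi}\big|\le C(n,\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Since $\partial_tm_a=\xi_aF$, differentiating the definition of $F$ once and twice in $t$ gives $\Box F=F$ and (\ref{Ft}). Differentiating it along $\xi_a$ gives
\begin{equation}\label{xiF}
\xi_aF=\Delta m_a+m_a+G_bh_{ab},
\end{equation}
which says that $\Box m_a=m_a$.

For (\ref{boch}), we repeat the usual computation with $\partial_tg_{i\bar j}=-R_{i\bar j}+g_{i\bar j}+\Gamma_{i\bar j}$. In a unitary frame $G_a\xi_a=\Gamma_{\bar k}\partial_k$, and the terms containing second derivatives of $\Gamma$ are
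$$-\Gamma_{i\bar k}f_kf_{\bar i}+\Gamma_{i\bar k}f_kf_{\bar i}+\Gamma_{\bar i\bar k}f_if_k.$$
As $\nb\nb m_a=0$, their sum is $G_{ab}\xi_af\xi_bf$. Finally, (\ref{boxphi}) holds because $\xi_a(\phi-\tilde\phi)=m_a(\phi)-m_a(\tilde\phi)$ and both moment maps take values in $P$.
\end{proof}

Let $L=\overline\partial^*\overline\partial$ act on complex-valued functions, with the adjoint taken with respect to $\omega_\phi$ and $\nu=\nu_\phi$. The Bochner-Kodaira formula reads (cf. \cite{Fu})
\begin{equation}\label{BK}
\int_X|Lf|^2d\nu=\int_X|\nb\nb f|^2d\nu+\int_X|\overline\partial f|^2d\nu .
\end{equation}
Hence the nonzero eigenvalues of $L$ are at least $1$, and eigenfunctions with eigenvalue $1$ have holomorphic gradients. By (\ref{xiF}), $Lm_a=m_a$. Let $u_\lambda$ be the component of $u$ in the $\lambda$-eigenspace. The next lemma is well known for $v=1$ \cite{PSSW,He}.

\begin{lemma}\label{mono}
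Along the flow, $\dfrac{dH}{dt}=-\cD$, where $\cD=\sum_{\lambda\ge1}(\lambda-1)\|u_\lambda\|^2_{L^2(\nu)}$.
\end{lemma}

\begin{proof}
We have $\partial_t\log\nu=-(u+H)$ and $\partial_t\log\mu=\Delta_vu$. Since $\nu=e^{-u}\mu$,
$$\frac{dH}{dt}=\int_X(u+H)^2d\nu-\int_Xe^{-u}\Delta_vu\,d\mu=\int_X(u+H)^2d\nu-\int_X|\nabla u|^2d\nu=-\cD.\qedhere$$
\end{proof}

\subsection{Preliminary results}

We quote four results. The first is due to Berndtsson \cite{Be1,Be2}.

\begin{theorem}\label{bern}
Let $k\ge0$, and let $\Psi_\tau$, $\tau\ge0$, be a continuous family of continuous metrics on $-(k+1)K_X$ such that $\Psi_{\mathrm{Re}\,z}$ is plurisubharmonic (psh) on $X\times\{\mathrm{Re}\,z>0\}$. Give $H^0(X,-kK_X)$ the norms $\|\sigma\|_\tau^2=\int_X|\sigma|^2e^{-\Psi_\tau}$. Then the logarithm of the dual norm of any nonzero linear functional is convex in $\tau$. For $k=0$, this says that $-\log\int_Xe^{-\Psi_\tau}$ is convex.
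\end{theorem}

The second is \cite[Proposition 2.2]{Da}.

\begin{lemma}\label{env}
Let $\phi,\phi+w\in\cH$, and let $p$ be the largest $\omega_\phi$-psh function below $\min(0,w)$. Then $p$ is continuous and
$$\MA(\phi+p)=\mathbf 1_{\{p=0\}}\MA(\phi)+\mathbf 1_{\{p=w<0\}}\MA(\phi+w).$$
\end{lemma}

The third is Ko\l odziej's estimate in the form of \cite[Theorem A]{DGG}.

\begin{theorem}\label{kol}
Let $\phi\in\cH$, and suppose that
\begin{equation}\label{skoda}
\int_Xe^{-\alpha(w-\sup w)}\MA(\phi)\le K\quad\text{for all $\omega_\phi$-psh functions }w.
\end{equation}
If $\MA(\phi+w)=f\MA(\phi)$ and $\|f\|_{L^q(\MA(\phi))}\le K$ with $q>1$, then $\mathrm{osc}\,w\le C(n,\alpha,q,K)$.
\end{theorem}

The fourth is due to Liu and Sz\'ekelyhidi \cite[Theorems 1.1, 1.2 and Section 3]{LS}, following Donaldson and Sun \cite{DS}. Their hypotheses hold by Myers' theorem and the bound $V\ge(2\pi)^n$. The upper bound for $B_k$ is the usual mean value inequality.

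\begin{theorem}\label{ls}
Given $n$ and $s>0$, there are $k\geq 1$ and $C$ with the following properties. If $\omega\in2\pi c_1(X)$ and $\ric(\omega)\ge s\omega$, then $C^{-1}\le B_k(\omega)\le C$, and an orthonormal basis of $H^0(X,-kK_X)$ embeds $X$ in $\mathbb{CP}^N$. For any sequence of such metrics, a subsequence of the images converges, with multiplicity one, to a normal projective variety.
\end{theorem}

\section{Gradient and Laplacian estimates}\label{deriv}

For $v=1$, the passage from potential bounds to derivative bounds is well known (cf. \cite{SeT,ST,GZ}). The additional step here is a bound for the vector fields $\xi_a$, which controls the terms involving $G_{ab}$.

Suppose that $-kK_X$ is very ample, and let $\sigma_0,\dots,\sigma_N$ be a basis of its sections consisting of eigenvectors of $\bT$. We put
$$\phi_\FS=\frac1k\log\sum_j|\sigma_j|^2\in\cH^\bT,\qquad\theta=\ddbar\phi_\FS .$$

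\begin{proposition}\label{derivprop}
Let $\phi_t$ solve (\ref{maflow}) on $[0,T)$ with $T\le4$. Suppose that $\hat\phi\in\cH^\bT$ satisfies
$$|\phi_t-\hat\phi|+|\phi_\FS-\hat\phi|+\Big|\log\frac{\MA(\hat\phi)}{e^{-\hat\phi}}\Big|\le K.$$
Then for each $\eta\in(0,T)$ there is $C=C(n,\Lambda,K,k,\eta)$ such that on $X\times[\eta,T)$,
$$|F|+h+|\nabla F|+|\Delta F|+|\partial_tF|+|R|+\tr_\omega\theta\le C.$$
\end{proposition}

\begin{proof}
Each of the five steps gives a bound away from the initial time. After each step we move the origin of time forward by $\eta/5$. By the maximum principle, $\Box Q\le C-ce^Q$ implies $te^Q\le C'$, and $\Box Q\le C-cQ^2$ implies $tQ\le C'$.

\medskip\noindent{\bf Estimate of $F$.} Let $w=\phi-\hat\phi$. By (\ref{boxphi}),
$$\Box\big((1-e^{-t})F-2w\big)\le-F+C,$$
so the maximum principle gives $F\le C/t$. Next, the arithmetic-geometric mean inequality gives $\tr_\omega\omega_{\hat\phi}\ge ce^{-F/n}$. Hence
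$$\Box(F+2w-n\log t)\ge3F+2ce^{-F/n}-\frac nt-C\ge ce^{-F/n}-\frac Ct.$$
Evaluating at a minimum point, we obtain $F\ge n\log t-C$.

\medskip\noindent{\bf Estimate of the vector fields.} Put $S=\sum_a|\nabla\nb m_a|^2$. Applying (\ref{boch}) to each $m_a$ gives $\Box h\le h-S+Ch^2$. Since the $\xi_a$ are holomorphic, $|\nabla h|^2\le hS$. Therefore
$$\Box\log(1+h)=\frac{\Box h}{1+h}+\frac{|\nabla h|^2}{(1+h)^2}\le1+Ch.$$
On the other hand, $\Box|m|^2=2|m|^2-2h$ and $|m|\le\Lambda$. For large $C_1$, the function $Q=\log(1+h)+C_1|m|^2$ thus satisfies $\Box Q\le C-h\le C'-ce^Q$. Hence $h\le C/t$.

\medskip\noindent{\bf Gradient estimate.} Now (\ref{boch}) gives
\begin{equation}\label{gradF}
\Box|\nabla F|^2\le C|\nabla F|^2-|\nabla\nb F|^2 .
\end{equation}
Since $\Box F^2=2F^2-2|\nabla F|^2$, we have $\Box(t|\nabla F|^2+C_1F^2)\le C$ for large $C_1$. Hence $|\nabla F|^2\le C/t$.

\medskip\noindent{\bf Laplacian estimate.} The previous steps give $|\partial_tF-\Delta F|\le C$. By (\ref{Ft}) and (\ref{gradF}), the functions $Q_\pm=\pm\partial_tF+2|\nabla F|^2$ satisfy
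$$\Box Q_\pm\le\pm\partial_tF-|\nabla\nb F|^2+C\le C'-cQ_\pm^2.$$
This bounds $|\partial_tF|$ and $|\Delta F|$. By (\ref{xiF}), the functions $\Delta m_a$ are bounded, and hence so is
$$R=n-\Delta F+G_a\Delta m_a+G_{ab}h_{ab}.$$

\medskip\noindent{\bf Schwarz lemma.} Let $k\lambda_j$ be the weight of $\sigma_j$, so that
$$\xi_a\log(|\sigma_j|^2e^{-k\phi})=k(\lambda_{j,a}-m_a).$$
Evaluating at a maximum point of $|\sigma_j|^2e^{-k\phi}$ shows that $\lambda_j\in P$. The moment map of $\theta$ is $\tilde m=\sum_j\lambda_j|\sigma_j|^2/\sum_j|\sigma_j|^2$, and therefore $\pm\ddbar\tilde m_a\le C\theta$.

Put $y=\tr_\omega\theta$. Since $L_{\xi_a}\omega=\ddbar m_a$ and $L_{\xi_a}\theta=\ddbar\tilde m_a$, we have $\xi_ay=\Delta\tilde m_a-\langle\ddbar m_a,\theta\rangle$. The terms containing $\ddbar m_a$ then cancel in
\begin{align*}
(\partial_t-G_a\xi_a)y&=\langle\ric,\theta\rangle-y-G_{ab}\langle\sqrt{-1}\partial m_a\wedge\overline\partial m_b,\theta\rangle-G_a\Delta\tilde m_a\\
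&\le\langle\ric,\theta\rangle+Cy.
\end{align*}
The Chern-Lu inequality for $X\to\mathbb{CP}^N$ gives $\Delta\log y\ge y^{-1}\langle\ric,\theta\rangle-Cy$. Hence $\Box\log y\le Cy+C$. By (\ref{boxphi}), the function $Q=\log y-C_1(\phi-\phi_\FS)$ satisfies $\Box Q\le C-ce^Q$ for large $C_1$. This bounds $y$ and finishes the proof.
\end{proof}

\begin{lemma}\label{higher}
Suppose that on a coordinate ball and a time interval, $\omega(t)$ is uniformly equivalent to the Euclidean metric, and $\phi,F,\nabla F$ and the $\xi_a$ are bounded. Then all derivatives of $\phi$ are bounded on smaller balls, away from the initial time.
\end{lemma}

\begin{proof}
The Laplacian of $\phi$ is bounded, so $m$ is H\"older continuous in space. Hence so is $\log\det(\phi_{i\bar j})=F-\phi-G(m)+\mathrm{const}$. By \cite{Wa,TWWY}, $\phi$ is bounded in $C^{2,\gamma}$ at each time, for some $\gamma>0$. Interpolating with the bound on $\partial_t\phi$ shows that $\nabla\phi$ and $\phi_{i\bar j}$ are also H\"older continuous in time. We conclude by differentiating (\ref{maflow}) and applying the Schauder estimates.
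\end{proof}

\begin{corollary}\label{long}
The flow exists for all time. For fixed $\phi_\FS$ and $K$, the time-one values of the solutions with $|\phi_0-\phi_\FS|\le K$ lie in a $C^\infty$-compact subset of $\cH^\bT$.
\end{corollary}

\begin{proof}
Take $\hat\phi=\phi_\FS$. By (\ref{growth}), Proposition \ref{derivprop} applies on bounded time intervals. It gives $\omega\ge c\theta$ and $\omega^n\le C\theta^n$, so both statements follow from Lemma \ref{higher}.
\end{proof}

\section{The potential estimate}\label{pot}

\subsection{A tail estimate for plurisubharmonic functions}

The following lemma resembles Borell's lemma for log-concave measures. Its constants do not depend on any background metric. Theorem \ref{bern} was used in a related way by Berman and Berndtsson \cite{BB} to prove Moser-Trudinger inequalities.

\begin{lemma}\label{tail}
Let $\phi,\phi_1\in\cH$ and $s\in(0,1]$. Let $\lambda$ be the probability measure proportional to $e^{-s\phi-(1-s)\phi_1}$, and suppose that
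$$\int_X\log\frac{\lambda}{\MA(\phi)}\,d\lambda\le A_1.$$
For $\delta\in(0,1)$, put $\varepsilon=n^{-1}e^{-2(A_1+1)/\delta}$ and $\alpha=s\varepsilon\delta/2$. If $\psi$ is smooth and $\omega_\phi$-psh and $\lambda(\psi\ge0)\ge\delta$, then
$$\lambda(\psi\le-\tau)\le e^{-\alpha\tau}\qquad\text{for all }\tau>0.$$
\end{lemma}

\begin{proof}
Let $p$ be the largest $\omega_\phi$-psh function below $\min(0,\varepsilon\psi)$. Taking total masses in Lemma \ref{env}, and using $\omega_{\phi+\varepsilon\psi}\ge(1-\varepsilon)\omega_\phi$, we get
$$\int_{\{p=0\}}\MA(\phi)\ge\int_{\{\psi\ge0\}}\MA(\phi+\varepsilon\psi)\ge(1-\varepsilon)^n\int_{\{\psi\ge0\}}\MA(\phi).$$
Since $\{p=0\}\subset\{\psi\ge0\}$, the set $E=\{\psi\ge0\}\setminus\{p=0\}$ has $\MA(\phi)$-measure at most $n\varepsilon$. Jensen's inequality gives $\int f\,d\lambda\le A_1+\log\int e^f\MA(\phi)$ for bounded $f$. Taking $f=-\log(n\varepsilon)\mathbf 1_E$, we find
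$$\frac{2(A_1+1)}{\delta}\,\lambda(E)\le A_1+\log2.$$
Thus $\lambda(E)\le\delta/2$, and so $\lambda(p=0)\ge\delta/2$.

By Theorem \ref{bern} with $k=0$, the function
$$I(\tau)=-\log\int_Xe^{-s\max(p,-\tau)}d\lambda$$
is convex on $[0,\infty)$. It satisfies $I(0)=0$ and $I'(0^+)=-s\lambda(p<0)$. Consequently
$$e^{s\tau}\lambda(p\le-\tau)\le e^{-I(\tau)}\le e^{s\tau\lambda(p<0)}\le e^{s\tau(1-\delta/2)}.$$
The lemma follows because $\{\psi\le-\tau\}\subset\{p\le-\varepsilon\tau\}$.
\end{proof}

\subsection{The reference metric}

In the rest of this section, $\phi\in\cH^\bT$ is the potential of $\omega_0$, normalized so that $\nu=e^{-\phi}$ is a probability measure. We assume $H(\omega_0)\le A$, and all constants depend only on $n,\Lambda,A$. Since
$$\int_X\log\frac{\nu}{\MA(\phi)}\,d\nu=H+\int_X\Gamma\,d\nu\le A+\Lambda,$$
Lemma \ref{tail} applies to $\lambda=\nu$. Let $\alpha(\delta)$ be the exponent that it provides, and from now on let
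$$s=\tfrac12\alpha(\tfrac12)\in(0,1).$$

For the fixed metric $\omega_\phi$, a $\nu$-median of an $\omega_\phi$-psh function differs from its supremum by a bounded amount. Hence Lemma \ref{tail} shows that Tian's $\alpha$-invariant of $X$ is at least $2s$. By \cite{Ti}, Aubin's continuity path, which can be run within invariant functions, reaches the parameter $s$. We obtain $\phi_*=\phi+\psi\in\cH^\bT$ with
\begin{equation}\label{aubin}
\mu_*:=\MA(\phi_*)=e^{-s\psi}\nu=e^{-s\phi_*-(1-s)\phi}.
\end{equation}
The metric $\omega_*=\omega_{\phi_*}$ satisfies $\ric(\omega_*)=s\omega_*+(1-s)\omega_\phi\ge s\omega_*$. In particular, its diameter and its volume are bounded. The lower bound for its Green function \cite{BM} gives
\begin{equation}\label{green}
\sup_Xw\le\int_Xw\,d\mu_*+C\qquad\text{for all $\omega_*$-psh functions }w.
\end{equation}

\begin{lemma}\label{ref}
The following hold.
\begin{enumerate}
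\item Any $\nu$-median $M$ of $\psi$ satisfies $|M|\le C$, and $\psi\ge-C$.
\item The inequality (\ref{skoda}) holds for $\phi_*$ with uniform constants.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{tail}, $\nu(\psi\le M-\tau)\le e^{-2s\tau}$. Therefore
$$\tfrac12e^{-sM}\le\int_Xe^{-s\psi}d\nu\le2e^{-sM}.$$
The integral equals $1$, so $|M|\le C$. The same tail bound now gives
$$\int_X(-\psi)\,d\mu_*=\int_X(-\psi)e^{-s\psi}d\nu\le C.$$
Since $-\psi$ is $\omega_*$-psh, (\ref{green}) proves (1).

Let $w$ be smooth and $\omega_*$-psh with $\sup w=0$. By (\ref{green}), $\mu_*(w\ge-2C)\ge1/2$. By (\ref{aubin}), we may apply Lemma \ref{tail} to the pair $(\phi_*,\phi)$, with $\lambda=\mu_*$ and $A_1=0$. This gives (\ref{skoda}) for smooth $w$. The general case follows by decreasing approximation.
\end{proof}

There is no uniform upper bound for $\psi$. Instead we prove exponential integrability, adapting Berndtsson's proof of the openness conjecture \cite{Be3}.

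\begin{proposition}\label{open}
There are $\beta,C>0$ such that $\int_Xe^{\beta\psi}d\nu\le C$.
\end{proposition}

\begin{proof}
Let $\tau>M$ and suppose that $\nu(\psi\ge\tau)\ge\delta$. Applying Lemma \ref{tail} to $\psi-\tau$ gives
$$\tfrac12\le\nu(\psi\le M)\le e^{-\alpha(\delta)(\tau-M)}.$$
Hence
\begin{equation}\label{small}
\nu(\psi\ge\tau)<\delta\qquad\text{whenever }\tau>C+\alpha(\delta)^{-1}\log2 .
\end{equation}

Let $k$ be given by Theorem \ref{ls}. On $H^0(X,-kK_X)$ we consider the norms
$$\|\sigma\|^2=\int_X|\sigma|^2e^{-k\phi_*}d\mu_*,\qquad\|\sigma\|_\tau^2=\int_X|\sigma|^2e^{-k\phi_*}e^{-\max(\tau-\psi,0)}d\nu .$$
The second norm has the weight $\Psi_\tau=(k-1)\phi_*+\phi+\max(\phi+\tau,\phi_*)$, to which Theorem \ref{bern} applies. Since $\psi\ge-C$ and $\nu=e^{s\psi}\mu_*$, we have $\|\sigma\|^2\le C\|\sigma\|_0^2$. The upper bound for $B_k(\omega_*)$ gives $|\sigma|^2e^{-k\phi_*}\le C\|\sigma\|^2$ pointwise. Therefore $\|\sigma\|_0^2\le C\|\sigma\|^2$ and
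$$\|\sigma\|_\tau^2\le C\big(e^{-\tau/2}+\nu(\psi\ge\tau/2)\big)\|\sigma\|_0^2.$$
By (\ref{small}), there is a uniform $\tau_0>0$ such that $\|\sigma\|_{\tau_0}^2\le e^{-1}\|\sigma\|_0^2$ for all $\sigma$.

Thus, for every nonzero linear functional, the logarithm of the squared dual norm increases by at least $1$ between $0$ and $\tau_0$. By convexity it increases by at least $\tau/\tau_0$ between $0$ and any $\tau\ge\tau_0$. Dualizing again, we obtain
$$\|\sigma\|_\tau^2\le e^{-\tau/\tau_0}\|\sigma\|_0^2,\qquad\tau\ge\tau_0.$$
Summing over a basis that is orthonormal for $\|\cdot\|$ gives
$$\int_{\{\psi\ge\tau\}}B_k(\omega_*)\,d\nu\le e^{-\tau/\tau_0}\int_XB_k(\omega_*)\,d\nu .$$
By the two-sided bound for $B_k(\omega_*)$, we conclude that $\nu(\psi\ge\tau)\le Ce^{-\tau/\tau_0}$. We may take $\beta=1/(2\tau_0)$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}

We first construct two auxiliary potentials. Put $\kappa=\beta/2$. By Yau's theorem \cite{Y}, there are $\hat\phi,\chi\in\cH^\bT$ with
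$$\MA(\hat\phi)=c_1e^{-\psi}\nu=c_1e^{-\phi_*},\qquad\MA(\chi)=c_2e^{\kappa\psi}\nu,$$
normalized by $\sup(\hat\phi-\phi_*)=\sup(\chi-\phi_*)=0$. Lemma \ref{ref} and Proposition \ref{open} give $C^{-1}\le c_1,c_2\le C$. The densities of these two measures with respect to $\mu_*$ are $c_1e^{-(1-s)\psi}$ and $c_2e^{(s+\kappa)\psi}$. The first is bounded. By Proposition \ref{open}, the second is bounded in $L^q(\mu_*)$ for $q=(s+\beta)/(s+\kappa)>1$. Theorem \ref{kol} therefore gives
\begin{equation}\label{aux}
|\hat\phi-\phi_*|+|\chi-\phi_*|+\Big|\log\frac{\MA(\hat\phi)}{e^{-\hat\phi}}\Big|\le C,\qquad e^{-\phi_*}\le C\mu_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\phi_t$ solve (\ref{maflow}) with $\phi_0=\phi$, and put $t_1=\log(1+1/\kappa)$. Since $\phi=\phi_*-\psi\le\hat\phi+C$, (\ref{growth}) gives $\phi_t\le\hat\phi+C$ on $[0,t_1+4]$.

For the lower bound we use a barrier of the kind used by Guedj and Zeriahi \cite{GZ}. For $t\in[0,t_1]$, let
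$$\Psi_t=(1-a(t))\phi+a(t)\chi-c(t),\qquad a(t)=\kappa(e^t-1)\in[0,1].$$
By (\ref{aux}), $\MA(\Psi_t)\ge a^n\MA(\chi)\ge e^{-C_0}a^ne^{\kappa(\chi-\phi)}e^{-\phi}$ for a uniform $C_0$. Hence
$$\log\frac{\MA(\Psi_t)}{e^{-\Psi_t}}\ge(\kappa+a)(\chi-\phi)+n\log a-C_0-c.$$
On the other hand, $\partial_t\Psi_t=(\kappa+a)(\chi-\phi)-c'$. The unbounded terms agree, so (\ref{sub}) holds if we define $c$ by
$$c'=c+C_0+\Lambda-n\log a,\qquad c(0)=0.$$
This function is uniformly bounded on $[0,t_1]$, because $\log a$ is integrable. The comparison principle gives
$$\phi_{t_1}\ge\chi-c(t_1)\ge\hat\phi-C.$$
Using (\ref{growth}) and (\ref{aux}) once more, we conclude that
\begin{equation}\label{C0}
|\phi_t-\phi_*|\le C,\qquad t\in[t_1,t_1+4].\qedhere
\end{equation}
\end{proof}

\section{Non-collapsing and the partial $C^0$-estimate}\label{noncol}

Put $T_0=t_1+3$. By Lemma \ref{mono} we may restart the flow at any time, so it suffices to prove Theorems \ref{main1} and \ref{main2} at $t=T_0$. All constants in this section depend only on $n,\Lambda,A$.

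Define $\phi_\FS$ using a basis of $\bT$-eigenvectors that is orthonormal for $\phi_*$. By Theorem \ref{ls}, $|\phi_\FS-\phi_*|\le C$. By (\ref{aux}) and (\ref{C0}), the estimates of Proposition \ref{derivprop} hold on $[T_0-2,T_0]$. On this interval we also have
\begin{equation}\label{volup}
\MA(\phi_t)\le Ce^{-\phi_t}\le C'\mu_* .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main2}]
By (\ref{C0}), the pointwise norms of a section for $\phi_t$ and for $\phi_*$ are comparable. By (\ref{volup}), its $L^2$-norm for $\phi_t$ is at most $C$ times its $L^2$-norm for $\phi_*$. Now $B_k(x)$ is the supremum of $|\sigma|^2(x)$ over sections of unit $L^2$-norm. Hence $B_k(\omega(t))\ge cB_k(\omega_*)\ge b$.
\end{proof}

We next prove a Sobolev inequality by an auxiliary Monge-Amp\`ere equation, in the spirit of \cite{GPSS}.

\begin{lemma}\label{sob}
For $t\in[T_0-2,T_0]$ and $f\in C^\infty(X)$, we have, with respect to $\omega(t)$,
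$$\|f\|_{L^{4n/(2n-1)}}^2\le C\big(\|\nabla f\|_{L^2}^2+\|f\|_{L^2}^2\big).$$
\end{lemma}

\begin{proof}
We integrate with respect to $\MA(\phi_t)$. By Lemma \ref{ref}, (\ref{C0}) and (\ref{volup}), the inequality (\ref{skoda}) holds for $\phi_t$ with uniform constants.

Let $f$ have compact support in an open set $U$ of measure $a$. Choose $\eta\in C_c^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ on the support of $f$, and solve
$$\MA(\phi_t+w)=c_0(1+a^{-1/2}\eta)\MA(\phi_t),\qquad\sup w=0.$$
Here $c_0\in[\frac12,1]$ and the density has $L^2$-norm at most $2$. So $w\ge-C$ by Theorem \ref{kol}. On the support of $f$, the arithmetic-geometric mean inequality gives $n+\Delta w\ge ca^{-1/(2n)}$. Integrating by parts and using the Cauchy-Schwarz inequality,
$$\int|\nabla f|^2\ge\int f^2\frac{\Delta w}{1-w}\ge\big(c'a^{-1/(2n)}-n\big)\int f^2.$$
This is a Faber-Krahn inequality of dimension $4n$ for the form $\int(|\nabla f|^2+nf^2)$. It implies the stated inequality by \cite{BCLS}.
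\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Long-time existence is Corollary \ref{long}, and (1) follows from Proposition \ref{derivprop}. Since $V\le C$, (3) follows from (2). To prove (2) we use Perelman's entropy, but only on a time interval of length one.

On $[T_0-1,T_0]$ the Riemannian metric satisfies
$$\partial_tg=-\ric+g+\mathrm{Hess}\,\Gamma-E,$$
where $E$ is the $J$-anti-invariant part of $\mathrm{Hess}\,\Gamma$. The tensor $E$ is trace-free, and $|E|\le Ch\le C$ because $\nabla\nabla\Gamma=G_{ab}\nabla m_a\otimes\nabla m_b$. We remove the Hessian term by diffeomorphisms, and the term $g$ by the usual rescaling. This gives metrics $\tilde g(t')$, $t'\in[-a,0]$, with $a=(e-1)/2$, such that
$$\partial_{t'}\tilde g=-2\ric-2\tilde E,\qquad\tr\tilde E=0,\qquad|\tilde E|\le C,\qquad\tilde g(0)=g(T_0).$$

Let $\tau=\rho^2-t'$, and let $d\mathfrak m=(4\pi\tau)^{-n}e^{-f}d\tilde g$ be a probability measure evolving by the conjugate heat equation. Put $S=\ric+\mathrm{Hess}f-\tilde g/(2\tau)$. The first variation formula for the $\cW$-functional \cite{Pe} gives
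$$\frac{d}{dt'}\cW(\tilde g,f,\tau)=2\tau\int_X\langle S+\tilde E,S\rangle\,d\mathfrak m\ge-\frac\tau2\sup|\tilde E|^2 .$$
For $\rho\le1$, it follows that
$$\inf_f\cW(g(T_0),f,\rho^2)\ge\inf_f\cW(\tilde g(-a),f,\rho^2+a)-C\ge-C'.$$
The last inequality follows from Lemma \ref{sob}, Jensen's inequality and the bound on $R$, since $\rho^2+a\in[a,a+1]$. Together with $|R|\le C$, this entropy bound at all scales $\rho\leq 1$ implies (2) by Perelman's argument (cf. \cite[Section 13]{KL}).
\end{proof}

\section{Limits of the flow}\label{lim}

In this section we prove Theorem \ref{app1}. For $v=1$, a related argument appears in \cite{WZ}. We pass to subsequences without comment.

Restart the flow at $t_j-T_0$, and shift time so that $t_j$ becomes $0$. Section \ref{noncol} provides solutions $\phi_j(t)$ of (\ref{maflow}) on $[-2,0]$, with K\"ahler forms $\omega_j(t)$. It also provides embeddings $\Phi_j:X\to\mathbb{CP}^N$, with potentials $\phi_{\FS,j}$ and forms $\theta_j$, such that
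\begin{equation}\label{seq}
|\phi_j(t)-\phi_{\FS,j}|\le C,\qquad\theta_j\le C\omega_j(t),\qquad C^{-1}\le\frac{\omega_j(t)^n}{e^{-\phi_{\FS,j}}}\le C.
\end{equation}
We order the eigenbases so that $\bT$ acts on $\mathbb{CP}^N$ independently of $j$. By Theorem \ref{ls}, $\Phi_j(X)$ converges to a normal $\bT$-invariant variety $Z$. The multiplicity is one, so near a point of $Z_\reg$ the manifolds $\Phi_j(X)$ are holomorphic graphs converging smoothly. We use these graphs as coordinate charts.

\subsection{Proof of (1) in Theorem \ref{app1}}

Let $y_j=\log(e^{-\phi_{\FS,j}}/\theta_j^n)$. By (\ref{seq}), $y_j\ge-C$ and $\int_Xe^{y_j}\theta_j^n\le C$. Moreover, $\ddbar y_j=\ric(\theta_j)-\theta_j$ converges smoothly in the charts. By interior elliptic estimates, $y_j$ is locally bounded in $C^\infty$, and hence so is $\phi_{\FS,j}$.

Suppose that the homogeneous coordinate $x_0$ does not vanish in a chart. The corresponding section of $-kK_X$ has the form $f_j(\partial_1\wedge\dots\wedge\partial_n)^{\otimes k}$, where
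$$|f_j|^2e^{-k\phi_{\FS,j}}=|x_0|^2/|x|^2.$$
So the holomorphic functions $f_j$ converge to a function without zeros. These limits define an isomorphism $\mathcal O(1)\cong-kK_Z$ on $Z_\reg$. Since $Z$ is normal, $-kK_Z$ is an ample Cartier divisor. The limit of $e^{-\phi_{\FS,j}}$ is the volume form associated with the Fubini-Study metric on $-kK_Z$. It has finite mass by Fatou's lemma, so $Z$ is log terminal \cite[Lemma 6.4]{EGZ}.

By (\ref{seq}), $\omega_j(t)$ is now locally uniformly equivalent to $\theta_j$. Lemma \ref{higher} gives a smooth limit solution $\omega_\infty(t)$ on $Z_\reg\times[-1,0]$, and a bounded smooth limit $u_\infty(t)$ of the Ricci potentials. We have $\omega_\infty(t)=\theta+\ddbar w(t)$, where $\theta=k^{-1}\omega_\FS|_Z$ and $w(t)$ is bounded. By normality, $w(t)$ extends to a bounded $\theta$-psh function on $Z$. This proves (1) with $\omega_\infty=\omega_\infty(0)$. Since bounded potentials have full mass and do not charge $Z_\sing$, we also obtain
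\begin{equation}\label{mass}
\int_{Z_\reg}\omega_\infty(t)^n=\int_Z\theta^n=V.
\end{equation}

\subsection{Proof of (2) in Theorem \ref{app1}}

By Lemma \ref{mono}, $\int_0^\infty\cD\,dt<\infty$. So we may assume that $\cD_j:=\cD(t_j+t)\to0$ for almost every $t\in[-1,0]$. Fix such a $t$, let $u_j$ be the Ricci potential of $\omega_j(t)$, and put $\tilde u_j=\sum_{\lambda\le2}(u_j)_\lambda$. By (\ref{BK}),
$$\|u_j-\tilde u_j\|_{L^2(\nu)}^2\le\cD_j,\qquad\|\nb\nb\tilde u_j\|_{L^2(\nu)}^2\le2\cD_j .$$
Therefore $\nb\nb u_\infty(t)=0$ on $Z_\reg$ in the sense of distributions. By smoothness, this holds pointwise for every $t\in[-1,0]$. The holomorphic vector fields $\zeta_t=\nabla^{1,0}u_\infty(t)$ extend to $Z$ by normality. Passing to the limit in the definition of $u$ proves (2).

We record a consequence. We have $\partial_t\omega_\infty=\ddbar u_\infty=L_{\mathrm{Re}\,\zeta_t}\omega_\infty$. Integrating these vector fields gives a continuous family $\gamma_t\in\mathrm{Aut}(Z)$ with
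\begin{equation}\label{selfsim}
\omega_\infty(t)=\gamma_t^*\omega_\infty,\qquad\gamma_0=\mathrm{id}.
\end{equation}

\subsection{Proof of (3) in Theorem \ref{app1}}

By Theorem \ref{main1}, $(X,\omega_j(0))$ converges to a compact metric space $(Y,d_Y)$. By (\ref{seq}), the maps $\Phi_j$ converge to a Lipschitz surjection $\Phi:Y\to Z$. The smooth convergence shows that $\Phi^{-1}(Z_\reg)\to Z_\reg$ is a bijective local isometry, and we identify these two sets. By (\ref{mass}) and the non-collapsing estimate, no ball of $Y$ is mapped into $Z_\sing$. Hence $Z_\reg$ is dense in $Y$.

Let $d$ be the length metric of $(Z_\reg,\omega_\infty)$. Clearly $d_Y\le d$. It remains to show that $d(x,y)\le d_Y(x,y)$ for $x,y\in Z_\reg$. Put $D=d(x,y)$ and $f=\min(d(x,\cdot),D)$, and fix a small $\tau>0$. By (\ref{selfsim}), $f\circ\gamma_{-\tau}$ is $1$-Lipschitz for $\omega_\infty(-\tau)$.

We first cut this function off near $Z_\sing$. Choose a section $\sigma$ of some $\mathcal O(l)$ that vanishes on $Z_\sing$ but not at $x$ or $y$. We scale it so that
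$$q=\log|\sigma|^2_\FS-lk\,w(-\tau)\le0.$$
With respect to $\omega_\infty(-\tau)$ we have $\Delta q=-nlk$ on $\{\sigma\ne0\}$. The function $q_K=\max(q+2K,0)$ has compact support in $Z_\reg$, and
$$\int|\nabla q_K|^2=nlk\int q_K\le CK.$$
Hence $\eta_K=\min(q_K/K,1)$ satisfies $\int|\nabla\eta_K|^2\le C/K$. For large $K$ it equals $1$ on fixed neighborhoods of $x$ and $y$.

Transplant $\eta_K\cdot(f\circ\gamma_{-\tau})$ to $X$ using the smooth convergence. Let $f_j$ be the solution on $[-\tau,0]$, with this initial value, of
$$\partial_tf_j=\Delta'f_j,\qquad\Delta'=\Delta+\mathrm{Re}(G_a\xi_a),$$
where the operator is that of $\omega_j(t)$. Then $0\le f_j\le D$. The computation of (\ref{boch}) gives
$$(\partial_t-\Delta')|\nabla f_j|^2\le\mathrm{Re}(G_{ab}\,\xi_af_j\,\xi_bf_j)\le C|\nabla f_j|^2 .$$
Let $|df_j|$ denote the Riemannian norm. Then $(e^{-C(t+\tau)}|df_j|^2-1)_+$ is a subsolution. For large $j$, its initial $L^1$-norm is at most $CK^{-1/2}$. The operator $\Delta'$ is symmetric with respect to $\mu$, the function $\partial_t\log\mu=\Delta_vu$ is bounded, and Lemma \ref{sob} holds at each time. So Moser's iteration gives, for large $j$,
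$$\sup_X|df_j|^2(\cdot,0)\le e^{C\tau}\big(1+C(\tau)K^{-1/2}\big).$$

Near $x$ and $y$, the coefficients of $\Delta'$ are uniformly smooth and the initial values are uniformly Lipschitz. By a local barrier argument, the values of $f_j$ at the points corresponding to $x$ and $y$ change by at most $C\sqrt\tau$ during $[-\tau,0]$, with $C$ independent of $j,K,\tau$. Letting $j\to\infty$ and then $K\to\infty$, we get
$$f(\gamma_{-\tau}y)-f(\gamma_{-\tau}x)\le e^{C\tau}d_Y(x,y)+C\sqrt\tau .$$
Letting $\tau\to0$ gives $D\le d_Y(x,y)$. This proves Theorem \ref{app1}.

\section{Exponential convergence}\label{conv}

Let $\mathbf D$ be the weighted Ding functional, whose differential at $\phi$ is $\nu_\phi-\mu_\phi$, and let $J$ be Aubin's functional. We use \cite[Theorem 1.6]{HL}. Under the hypotheses of Theorem \ref{app2}, it says that the connected centralizer of $\bT$ in $\mathrm{Aut}(X)$ is reductive, hence equal to $\bT^{\mathbb C}$, and that there are $c,C>0$ with
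\begin{equation}\label{coer}
\mathbf D(\phi)\ge c\inf_{\gamma\in\bT^{\mathbb C}}J(\gamma^*\phi)-C,\qquad\phi\in\cH^\bT.
\end{equation}

\begin{proof}[Proof of Theorem \ref{app2}]
Along the flow,
$$\frac{d\mathbf D}{dt}=\int_Xu\,(d\nu-d\mu)\le-H.$$
Since $\mathbf D$ is bounded below and $H$ is monotone, $H\to0$. By (\ref{coer}), there are $\gamma_t\in\bT^{\mathbb C}$ with $J(\gamma_t^*\phi_t)\le C$.

Fix $\phi_\FS$, and let $w_t$ be $\gamma_t^*\phi_t-\phi_\FS$, normalized to have supremum zero. These functions have bounded energy, so $\int_Xe^{-2w_t}\theta^n\le C$ by \cite[Proposition 1.4]{BBEGZ}. As $u$ is bounded by Theorem \ref{main1}, the density of $\MA(\gamma_t^*\phi_t)$ is bounded in $L^2(\theta^n)$. Thus $|w_t|\le C$ by Theorem \ref{kol}. The flow commutes with $\bT^{\mathbb C}$, so Corollary \ref{long} shows that the metrics $\gamma_t^*\omega(t+1)$ lie in a $C^\infty$-compact set of K\"ahler metrics.

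On invariant functions, the eigenspace of $L$ with eigenvalue $1$ corresponds to the holomorphic vector fields commuting with $\bT$. It therefore has the basis $m_1,\dots,m_r$. By compactness, the higher eigenvalues are at least $1+c$, and the Gram matrix of the $m_a$ in $L^2(\nu)$ is uniformly positive definite.

The integral $\int_Xm_a\,d\mu$ is independent of the metric. It vanishes at the soliton, where $\mu=\nu$. Since $\mu=e^u\nu$ and $H=\int_X(e^u-1-u)\,d\nu$, we obtain
$$\Big|\int_Xm_au\,d\nu\Big|=\Big|\int_Xm_a(e^u-1-u)\,d\nu\Big|\le\Lambda H .$$
So the components of $u$ with eigenvalues $0$ and $1$ have norm at most $CH$. Also, $H$ is comparable to $\int_Xu^2d\nu$, because $u$ is bounded. For large $t$, Lemma \ref{mono} now gives
$$-\frac{dH}{dt}\ge c\Big(\int_Xu^2d\nu-CH^2\Big)\ge c'H .$$
Hence $\|u\|_{L^2(\nu)}$ decays exponentially. By compactness and interpolation, so do all covariant derivatives of $u$ with respect to $\omega(t)$. Since $\partial_t\omega=\ddbar u$, the metrics converge exponentially in $C^\infty$. The limit has $u=0$, so it is a $v$-soliton.
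\end{proof}

\section{Further discussions}\label{further}

For $v=1$ more is known about the limit than we have proved here. In that case the map $\Phi:Y\to Z$ is a homeomorphism, the singular set has Hausdorff codimension at least four \cite{CW,Bam}, and $Z$ is independent of the sequence $t_j$ \cite{CSW}. For general $v$, we have shown that $\Phi$ is a Lipschitz surjection which is bijective over $Z_\reg$, and that $Z_\sing$ has complex codimension at least two as a subvariety.

We expect the stronger statements to hold for every weight. By Section \ref{noncol}, the flow (\ref{flow}) is a non-collapsed Ricci flow with bounded scalar curvature, up to a bounded error tensor that disappears under blow-up. A natural next step is to extend the structure theory of \cite{Bam} to such flows.

\end{document}
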